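# A short proof of wavenumber-explicit well-posedness for Bayesian shape inversion, without the exponential factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijpers and Scarabosio proved that the Bayesian inverse problem for the shape of a penetrable star-shaped scatterer is well posed, with a stability constant that grows exponentially in the square of the wavenumber. We give a short proof from first principles. The Helmholtz estimate comes from comparing the solution with its dilates, continuity in the shape from weak compactness, and stability of the posterior from a one-line identity. The proof covers both cases of their theorem at once and needs no extra smoothness of the boundary. It also gives a global Lipschitz constant with no exponential factor.

## 1. Setting and result

We use the setting of [1]. Let $d\in\{2,3\}$. Write $B_\rho$ and $S_\rho$ for the ball and sphere of radius $\rho$ about the origin, and $w'$ for the radial derivative of $w$.

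**Shapes.** The prior $\mu_0$ is the law of the radius function
$$r=r_0+\sum_{j\ge1}\beta_jY_j\psi_j ,$$
where the $Y_j$ are independent and uniform on $[-1,1]$. The functions $r_0,\psi_j$ are Lipschitz in the angular variable, with $\inf r_0>0$ and $\|\psi_j\|_{C^{0,1}}=1$. The coefficients satisfy $C_{\mu_0}:=\sum_j|\beta_j|\le\gamma_\beta\inf r_0$ for some $\gamma_\beta\in(0,1)$. The set $X$ of all realizations, with the $C^{0,1}$ distance, is compact and has diameter at most $2C_{\mu_0}$.

The scatterer is $D_r=\{x:|x|<r(x/|x|)\}$. Fix radii $R>R_s>(1+\gamma_\beta)\|r_0\|_\infty$. Then $\overline{D_r}\subset B_{R_s}$ for every $r\in X$. Put $A=B_R\setminus B_{R_s}$.

**Scattering.** Let $\kappa_0,\alpha_{in},\alpha_{out},n_{in},n_{out}>0$, and put $k=\kappa_0\sqrt{n_{out}/\alpha_{out}}$. Let $(a_r,b_r)$ equal $(\alpha_{in}/\alpha_{out},\,n_{in}/n_{out})$ in $D_r$ and $(1,1)$ elsewhere. Set
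$$L_r=\nabla\cdot a_r\nabla+k^2b_r,\qquad L=\Delta+k^2 .$$
A function is *outgoing* if $w'-ikw=o(|x|^{-(d-1)/2})$ uniformly as $|x|\to\infty$. The incident field $u^i\in H^1(B_R)$ solves $Lu^i=0$ in $B_R$; other incident fields are covered in Section 5. The scattered field is the outgoing $u_r\in H^1_{loc}(\mathbb R^d)$ with
$$L_ru_r=-(L_r-L)u^i \tag{1}$$
in the sense of distributions. The right side is supported in $\overline{D_r}$. This is the weak form of the transmission problem of [1], including both interface conditions.

**Data.** Let $\Omega\subseteq B_R$ be open, and let $\mathcal O=(\mathcal O_1,\dots,\mathcal O_K):H^1(\Omega)\to\mathbb R^K$ be continuous and real-linear. The data are $\delta=\mathcal G(r)+\eta$, where $\mathcal G(r)=\mathcal O(u_r|_\Omega)$ and $\eta\sim\mathcal N(0,\Sigma)$ is independent of $r$. Let $\lambda_{min}>0$ be the least eigenvalue of $\Sigma$, and put
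$$\Phi(r;\delta)=\tfrac12\big|\Sigma^{-1/2}(\delta-\mathcal G(r))\big|^2 .$$

**Constants.** The weighted norm $H^1_{\kappa_0,\alpha,n}$ of [1] is
$$\|v\|_r^2=\alpha_{out}\int_\Omega\big(a_r|\nabla v|^2+k^2b_r|v|^2\big).$$
Let $\|\mathcal O\|_r$ be the Euclidean length of the vector of dual norms of the $\mathcal O_m$. Define
$$\Lambda=\Big[4R^2+\Big(2R+\frac{d-1}{k}\Big)^2\Big]^{1/2},\qquad C_{\kappa_0}=\frac{\Lambda}{\sqrt{\alpha_{out}}},$$
$$C_1=\frac{3}{2(R-R_s)},\qquad C_2=\frac{6}{(R-R_s)^2}+\frac{3(d-1)}{2R_s(R-R_s)},$$
$$N_r=\|u^i\|_r+C_{\kappa_0}C_1\alpha_{out}\|\nabla u^i\|_{L^2(A)}+\big(C_{\kappa_0}C_2\alpha_{out}+\sqrt{\alpha_{out}}\,C_1\big)\|u^i\|_{L^2(A)},$$
$$M=\lambda_{min}^{-1}\sup_{r\in X}\|\mathcal O\|_rN_r .$$
The norms $\|\cdot\|_r$ are equivalent uniformly in $r$, so $M<\infty$.

**Theorem.** *Suppose $n_{in}\le n_{out}$ and $\alpha_{in}\ge\alpha_{out}$. Then $u_r$ exists and is unique for every $r\in X$ and every $\kappa_0>0$. Moreover:*

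*(i) The posterior $\mu^\delta$ is absolutely continuous with respect to $\mu_0$, with density proportional to $e^{-\Phi(\cdot;\delta)}$.*

*(ii) For all $\delta,\delta'\in\mathbb R^K$, the Hellinger and 1-Wasserstein distances satisfy*
$$d_{\rm Hell}(\mu^\delta,\mu^{\delta'})\le M|\delta-\delta'|,\qquad d_{W^1}(\mu^\delta,\mu^{\delta'})\le 2C_{\mu_0}M|\delta-\delta'| .$$

### Previous results

The best previous result known to me is the main theorem of Kuijpers and Scarabosio [1, Theorem 4.3]. It treats two cases:

- **(a)** $\alpha_{in}=\alpha_{out}$, $n_{in}<n_{out}$ and $\Omega=B_R$.
- **(b)** $\alpha_{in}>\alpha_{out}$, $n_{in}<n_{out}$, the radii are uniformly bounded in $C^{2,1}$, and $\Omega=B_R\setminus U$, where $U$ is the closed tube containing all the interfaces.

In these cases it proves (i) and, for $|\delta|,|\delta'|\le\gamma$,
$$d_{\rm Hell}\le\tilde C_{\rm Hell}\,C_{\gamma,G}\,e^{C_{\gamma,G}^2/2}|\delta-\delta'|,\qquad d_{W^1}\le\tilde C_{W^1}C_{\mu_0}C_{\gamma,G}\,e^{C_{\gamma,G}^2}|\delta-\delta'| . \tag{2}$$
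Here $C_{\gamma,G}$ is essentially $\lambda_{min}^{-1}\gamma+M$. Section 5 gives the exact comparison.

The proof in [1], the only one I know, has three ingredients.

1. *The resolvent bound of Moiola and Spence* [2, Theorem 3.1]. Its proof integrates a Morawetz identity on each side of the interface and uses the Morawetz–Ludwig identity [3] at infinity. It needs $L^2$ traces of $\nabla u$ on a Lipschitz surface, obtained from layer-potential theory and Nečas's regularity theorem. Graham, Pembery and Spence [4, Theorem 2.7] give another route: they use these identities for Lipschitz coefficients and then approximate.
2. *Two separate continuity arguments.* The one for case (b) uses shape derivatives, piecewise $H^3$ regularity, a second resolvent bound [2, Theorem 3.2], uniform trace inequalities and Schauder estimates.
3. *General well-posedness theorems for posteriors* [5, 6, 7]. These bound the normalizing constant from below, which produces the exponentials in (2).

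### What is new

We replace each ingredient by a short direct argument.

1. Lemma 1 proves the resolvent bound, with the constant of [2], by testing the weak formulation with the solution and a dilate of it. It uses no traces or normals on the interface, no regularity there beyond $H^1$, and no approximation of coefficients.
2. One weak-compactness argument gives continuity in both cases.
3. Lemma 2 proves stability without estimating any normalizing constant.

The conclusion is also stronger than (2). The exponentials, the bound $\gamma$ on the data, the $C^{2,1}$ hypothesis and the removal of $U$ all disappear. For a plane wave, $N_r=O(\kappa_0)$ as $\kappa_0\to\infty$. So, for fixed $\Sigma$ and bounded $\|\mathcal O\|_r$, the stability constant grows at most linearly in $\kappa_0$.

Several ideas are borrowed. Ros-Oton and Serra [8] used dilates as test functions to prove Pohozaev inequalities for nonlinear Dirichlet problems. We adapt this to outgoing waves, with conservation of flux playing the role of [3]. The cutoff in Section 4 is that of [1], which follows [9]. That a bounded density ratio controls distances regardless of normalization is familiar from Hilbert's projective metric. In particular, the $\tanh$ bound on total variation in Lemma 2 appears in [10], and our lower bound for $\int\sqrt{pq}$ is a form of the Kantorovich inequality.

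### Facts used without proof

Besides basic measure theory and functional analysis, we use two textbook facts about the constant-coefficient equation outside a ball. Neither involves the scatterer or any uniformity in $k$.

**(F1)** An outgoing solution of $Lw=0$ in $\{|x|>R\}$ is smooth there and satisfies
$$w=O(|x|^{-(d-1)/2}),\qquad w'-ikw=O(|x|^{-(d+1)/2})\qquad(|x|\to\infty).$$
These are the far-field asymptotics given by Green's representation formula [11, §§2.2, 3.4].

**(F2)** Each $g\in H^{1/2}(S_R)$ is the trace of a unique such solution $w$. The Dirichlet-to-Neumann map $T:g\mapsto w'|_{S_R}$ is bounded from $H^{1/2}(S_R)$ to $H^{-1/2}(S_R)$, and $\operatorname{Re}\langle Tg,g\rangle\le0$. See [12, §2.6.3] and [13, Lemma 3.3].

## 2. The resolvent bound

Assume $n_{in}\le n_{out}$ and $\alpha_{in}\ge\alpha_{out}$. Fix $r\in X$ and write $a=a_r$, $b=b_r$. Then $a\ge1\ge b>0$. Since $tD_r\subseteq D_r$ for $0<t<1$,
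$$a(y/t)\le a(y),\qquad b(y/t)\ge b(y)\qquad(0<t<1). \tag{3}$$

**Lemma 1.** *Let $f\in L^2(\mathbb R^d)$ vanish outside $B_R\setminus D_r$. Let $w\in H^1_{loc}(\mathbb R^d)$ be outgoing with $L_rw=-f$, and put*
$$E(\rho)=\int_{B_\rho}\big(a|\nabla w|^2+k^2b|w|^2\big).$$
*Then $E(R)^{1/2}\le\Lambda\|f\|_{L^2}$.*

*Proof.* Fix $\rho>R$ and let $Q(u,v)=\int_{B_\rho}(a\nabla u\cdot\nabla\bar v-k^2bu\bar v)$. Since $w$ is smooth near $S_\rho$, the equation gives
$$Q(w,v)=\int f\bar v+\int_{S_\rho}w'\bar v\qquad\text{for all }v\in H^1(B_\rho). \tag{4}$$

*Step 1: dilation.* Put $w_t(x)=t^{(d-1)/2}w(tx)$ for $0<t\le1$. As $t\uparrow1$,
$$\frac{w_t-w}{t-1}\longrightarrow \dot w:=x\cdot\nabla w+\tfrac{d-1}2\,w . \tag{5}$$
The convergence is uniform on $S_\rho$. It also holds in $L^2(B_\rho)$, because $w_t-w=\int_1^t(\dot w)_s\,ds/s$ and dilations act continuously on $L^2$.

Substituting $y=tx$ and using (3), we get
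$$Q(w_t,w_t)\le F(t):=\int_{B_{t\rho}}\big(t\,a|\nabla w|^2-t^{-1}k^2b|w|^2\big),$$
with equality at $t=1$. Put $v=w_t-w$ and expand $Q(w+v,w+v)$. Since $Q(v,v)\ge-k^2\|v\|_{L^2(B_\rho)}^2$,
$$F(t)-F(1)\ge2\operatorname{Re}Q(w,v)-k^2\|v\|^2_{L^2(B_\rho)} .$$
The last term is $O((1-t)^2)$ by (5). Divide by $t-1<0$, use (4), and let $t\uparrow1$:
$$E(\rho)+\rho\int_{S_\rho}\big(|\nabla w|^2-k^2|w|^2\big)=\frac{dF}{dt}(1)\le2\operatorname{Re}\int f\,\overline{\dot w}+2\operatorname{Re}\int_{S_\rho}w'\,\overline{\dot w}.$$
On $S_\rho$ we have $\dot w=\rho w'+\frac{d-1}2w$ and $|\nabla w|\ge|w'|$. Hence
$$E(\rho)\le2\operatorname{Re}\int f\,\overline{\dot w}+\rho\int_{S_\rho}\big(|w'|^2+k^2|w|^2\big)+(d-1)\operatorname{Re}\int_{S_\rho}w'\bar w. \tag{6}$$

*Step 2: conservation of flux.* The imaginary part of (4) with $v=w$ shows that
$$J:=2k\operatorname{Im}\int_{S_\rho}w'\bar w=-2k\operatorname{Im}\int f\bar w$$
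does not depend on $\rho>R$. With $z=w'-ikw$ we have
$$\int_{S_\rho}\big(|w'|^2+k^2|w|^2\big)=J+\int_{S_\rho}|z|^2,\qquad\operatorname{Re}(w'\bar w)=\operatorname{Re}(z\bar w).$$
Integrating the first identity over radii in $(R,\rho)$ gives $E(\rho)\ge E(R)+(\rho-R)J$. By both identities and (F1), the two boundary terms in (6) add up to $\rho J+O(1/\rho)$. The terms $\rho J$ cancel, and letting $\rho\to\infty$ gives
$$E(R)\le2\operatorname{Re}\int f\,\overline{\dot w}+RJ\le\int|f|\Big(2R|\nabla w|+\big(2R+\tfrac{d-1}k\big)k|w|\Big)\le\Lambda\|f\|_{L^2}E(R)^{1/2}.$$
The last step is Cauchy–Schwarz, using $a=b=1$ wherever $f\ne0$. ∎

## 3. Stability of the posterior

**Lemma 2.** *Let $\mathcal G:X\to\mathbb R^K$ be any Borel map with $|\Sigma^{-1}\mathcal G|\le2M$. Then (i) and (ii) hold.*

*Proof.* The pair $(r,\delta)$ has density proportional to $e^{-\Phi(r;\delta)}$ with respect to $\mu_0\otimes d\delta$. Also $Z(\delta)=\int e^{-\Phi(r;\delta)}\mu_0(dr)$ lies in $(0,1]$. By Fubini's theorem, $\mu^\delta=Z(\delta)^{-1}e^{-\Phi(\cdot;\delta)}\mu_0$ is the conditional law of $r$ given $\delta$. This is (i).

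Let $p,q$ be the densities of $\mu^\delta,\mu^{\delta'}$. In the ratio $q/p$ the terms quadratic in $\mathcal G$ cancel. So, for some constant $c>0$,
$$q=c^2e^{2h}p,\qquad h=\tfrac12(\delta'-\delta)\cdot\Sigma^{-1}\mathcal G,\qquad|h|\le\varepsilon:=M|\delta-\delta'| .$$
Therefore
$$2\cosh(h)\sqrt{pq}=cp+c^{-1}q .$$
Integrate against $\mu_0$ and put $\sigma=\int\sqrt{pq}\,d\mu_0\le1$. We get $2\sigma\cosh\varepsilon\ge c+c^{-1}\ge2$, whatever the value of $c$. Hence
$$1-\sigma^2\le\tanh^2\varepsilon\le\varepsilon^2 .$$

The Hellinger bound follows:
$$d_{\rm Hell}^2=\tfrac12\int(\sqrt p-\sqrt q)^2d\mu_0=1-\sigma\le1-\sigma^2\le\varepsilon^2 .$$
For the Wasserstein bound, use a coupling that leaves the common mass $\min(p,q)\mu_0$ in place. By Cauchy–Schwarz, the remaining mass is
$$\tfrac12\int|\sqrt p-\sqrt q|\,(\sqrt p+\sqrt q)\,d\mu_0\le\sqrt{(1-\sigma)(1+\sigma)}\le\varepsilon .$$
It moves a distance at most $\operatorname{diam}X\le2C_{\mu_0}$. This proves (ii). ∎

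## 4. Proof of the Theorem

**Reduction to a fixed source.** Let $\chi=1$ on $B_{R_s}$ and $\chi=0$ outside $B_R$. On $A$ let
$$\chi=1-3s^2+2s^3,\qquad s=\frac{|x|-R_s}{R-R_s}.$$
Then $\chi\in C^{1,1}(\mathbb R^d)$, and both $\chi$ and $\nabla\chi$ vanish on $S_R$. Moreover $0\le\chi\le1$, $|\nabla\chi|\le C_1$ and $|\Delta\chi|\le C_2$. The function
$$f=-L(\chi u^i)=-2\nabla\chi\cdot\nabla u^i-u^i\Delta\chi$$
lies in $L^2$, vanishes outside $A$ and does not depend on $r$. Since $\chi=1$ near $\overline{D_r}$, we have $(L_r-L)u^i=(L_r-L)(\chi u^i)$. So $u_r$ is an outgoing solution of (1) exactly when $w_r=u_r+\chi u^i$ is an outgoing solution of $L_rw_r=-f$.

**Existence and uniqueness.** By (F2), the latter problem is equivalent to finding $w_r\in H^1(B_R)$ with
$$\int_{B_R}\big(a_r\nabla w_r\cdot\nabla\bar v-k^2b_rw_r\bar v\big)-\langle Tw_r,v\rangle=\int f\bar v\qquad\text{for all }v\in H^1(B_R). \tag{7}$$
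The form on the left becomes coercive after adding the compact term $(k^2+1)\int_{B_R} w_r\bar v$. Lemma 1 with zero source gives uniqueness, so the Fredholm alternative gives existence.

**Boundedness.** Lemma 1 and the product rule give
$$\|w_r\|_r\le\sqrt{\alpha_{out}}\,\Lambda\|f\|_{L^2}\le\alpha_{out}C_{\kappa_0}\big(2C_1\|\nabla u^i\|_{L^2(A)}+C_2\|u^i\|_{L^2(A)}\big),$$
$$\|\chi u^i\|_r\le\|u^i\|_r+\sqrt{\alpha_{out}}\,C_1\|u^i\|_{L^2(A)} .$$
Adding these yields $\|u_r\|_r\le2N_r$. Hence $|\Sigma^{-1}\mathcal G(r)|\le\lambda_{min}^{-1}\|\mathcal O\|_r\|u_r\|_r\le2M$.

**Continuity.** Let $r_j\to r$ in $X$. Then $a_{r_j}\to a_r$ and $b_{r_j}\to b_r$ boundedly and pointwise off the null set $\{|x|=r(x/|x|)\}$. So $a_{r_j}\nabla v\to a_r\nabla v$ and $b_{r_j}v\to b_rv$ in $L^2$ for each fixed $v\in H^1(B_R)$.

By Lemma 1, the sequence $(w_{r_j})$ is bounded in $H^1(B_R)$. Passing to the limit in (7) shows that each of its weak limit points solves (7) for $r$, and so equals $w_r$. Thus $w_{r_j}\rightharpoonup w_r$, and therefore $u_{r_j}\rightharpoonup u_r$ in $H^1(B_R)$. Each $\mathcal O_m$ is a continuous linear functional, so $\mathcal G(r_j)\to\mathcal G(r)$.

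So $\mathcal G$ is continuous and $|\Sigma^{-1}\mathcal G|\le2M$. Lemma 2 completes the proof. ∎

## 5. Recovering the statement of [1]

Cases (a) and (b) both satisfy the hypothesis of the Theorem. The constant $C_{\gamma,G}$ of [1] is given by the same formula as $\lambda_{min}^{-1}\gamma+M$, with $R_s$ written $R_{scatt}$, apart from three points.

1. In case (a) the weighted norm depends on the shape. This dependence is left implicit in [1], and we read it as a supremum over shapes, as the uniform bound there requires. In case (b) there is no such dependence.
2. The $L^2$ norms in [1] are taken over a set containing $A$. This can only increase $C_{\gamma,G}$.
3. In [1], $C_1$ is described as a bound on $\|\nabla\chi\|_\infty$ for the same cutoff $\chi$, but it is printed as $3/\big(2R_s(R-R_s)\big)$. Since $\|\nabla\chi\|_\infty=3/\big(2(R-R_s)\big)$, the extra $R_s$ appears to be a misprint. We cover both values.

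With $C_1=\|\nabla\chi\|_\infty$ we have $M\le C_{\gamma,G}$. The exponentials in (2) are at least 1, so the Theorem gives (2) with
$$\tilde C_{\rm Hell}=1,\qquad\tilde C_{W^1}=2 .$$
With $C_1$ as printed we have $M\le\max\{1,R_s\}\,C_{\gamma,G}$. Then (2) holds with these two constants multiplied by $\max\{1,R_s\}$. This factor depends only on the auxiliary cutoff radius, and not on $\gamma$, the wavenumber, the material parameters or the incident field.

Finally, [1] allows incident fields that are smooth solutions only near the closure of $\bigcup_rD_r$, such as a point source in $B_R$. If $u^i$ is not an $H^1$ solution on $B_R$, then $C_{\gamma,G}$ is infinite or undefined, and only (i) has content. In that case take for $\chi$ any smooth cutoff that equals 1 near that closure and is supported in the part of $B_R$ where $u^i$ is a smooth solution. Section 4 then gives (i), and also (ii) with some finite $M$.

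This proves [1, Theorem 4.3] in full. We have not reproved the separate sound-soft extension [1, Theorem 4.4]. Lemma 2 does, however, remove the exponential factors there too, given the forward estimates of [1].
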